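\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}

\title{Pinching and the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed negatively curved Riemannian manifold of dimension $n=2m$. Hopf's conjecture predicts that $(-1)^m\chi(M)>0$. This is known when the sectional curvature is constant up to a relative error of order $1/n$. We prove it when the error is of order $n^{-1/6}$, by showing that the Euler form has the predicted sign at every point. The main tool is an estimate for quartic operators on an exterior algebra. The same estimate gives $|\chi(M)|\le 2(8e)^n\vol(M)/\vol(S^n)$ for every metric with sectional curvature in $[-1,1]$.
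\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n=2m$, with negative sectional curvature. Hopf's conjecture asserts that $(-1)^m\chi(M)>0$. For $n\le4$ the Euler form (the integrand of the Gauss--Bonnet formula) has this sign at every point; the case $n=4$ is due to Milnor (see Chern \cite{Ch2}). For $n\ge6$ the sign of the sectional curvature does not determine the sign of the Euler form (Geroch \cite{Ge}, Klembeck \cite{Kl}), and the conjecture is open. It holds for K\"ahler manifolds (Gromov \cite{Gr}). The non-strict inequality has recently been proved for fundamental groups that virtually embed in right-angled Artin groups (Choi \cite{Choi}) or, more generally, are virtually residually torsion-free nilpotent (Adiprasito--Hakavuori \cite{AH}).

We impose a condition on the sectional curvature alone. Call $M$ \emph{$\e$--pinched} if at each point its sectional curvatures lie in $[1-\e,1+\e]$ after division by a negative number, which may depend on the point. For each $n\ge4$ and $\e>0$ there are such manifolds that carry no hyperbolic metric (Gromov--Thurston \cite{GT}, see also Ontaneda \cite{On}). How large can $\e$ be if we want to deduce Hopf's inequality? Bourguignon and Karcher \cite{BK} obtained it for $\e$ of order $1/n$, by estimating the curvature operator. The $L^2$ method of Donnelly and Xavier \cite{DX} also needs $\e$ of order $1/n$. As far as we know, this order has not been improved.

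We prove Hopf's conjecture for
$$\e\le c\,n^{-1/6},$$
where $c>0$ is an absolute constant (Corollary \ref{cor:hopf}). We take $c=5\cdot10^{-6}$ and make no attempt to optimise it, so the gain is in high dimensions. We do not prove the full conjecture, and we do not know whether a pinching independent of $n$ suffices.

Once $\e$ is much larger than $1/n$, the curvature operator can be indefinite. We therefore argue differently. Write the normalised curvature tensor as $R_0+W$, where $R_0$ has constant curvature $1$. In Section \ref{sec:euler} we attach to $W$ a polynomial $Z_W$, defined by a Berezin integral, and express the Euler form through its roots. The form has the right sign as soon as $Z_W$ has no root in the disc of radius $32/n$. Integration by parts gives linear relations between the moments of the Berezin integral (Section \ref{sec:normal}). If moments of degree $p$ are weighted by $t^p$, for a suitable $t$, these relations force the largest weighted moment to be the one of degree $0$. That moment is a value of $Z_W$, which therefore cannot vanish (Section \ref{sec:nonvan}).

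The relations involve operators of degree four in exterior multiplications and derivatives. In Section \ref{sec:quartic} we bound their norms on $p$--forms by a quantity linear in $p$, using only the values of the coefficient tensor on quadruples of unit vectors. These values are what sectional curvature controls. The bound also gives an upper estimate for the Euler form, optimal up to a factor exponential in $n$ (Section \ref{sec:size}).

Several devices are borrowed from mathematical physics. Berezin integrals and Wick's rule are explained in \cite{Bz}. Lemma \ref{lem:gauss} is a Hubbard--Stratonovich transformation, and Lemma \ref{lem:HF} is a Hartree--Fock equation. The exclusion of zeros is modelled on the Kirkwood--Salsburg method (Ruelle \cite[Chapter 4]{Ru}). A related theorem on zeros of mixed discriminants was proved by Barvinok \cite{Ba}, by other means. The cancellation in Lemma \ref{lem:anti} was used by Bell \cite{Be} and by Christiansen \cite{Chr} to estimate fermionic density matrices. Here it is used to bound the best constant in an inequality in terms of itself.

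\setcounter{section}{-1}
\section{The Euler form}\label{sec:euler}

Let $R$ be an algebraic curvature tensor on $\mathbb R^n$, $n=2m\ge2$, with components $R_{ijkl}$ in an orthonormal basis. The sectional curvature of the plane with orthonormal basis $x,y$ is $R(x,y,x,y)$. The tensor $R_0$ of the unit sphere has components $\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$. We put
\begin{equation}\label{eq:P}
P(R)=\frac1{2^m\,n!}\sum_{\sigma,\tau\in S_n}\sgn\sigma\,\sgn\tau\prod_{r=1}^mR_{\sigma(2r-1)\,\sigma(2r)\,\tau(2r-1)\,\tau(2r)}.
\end{equation}
Then $P(R_0)=1$ and $P(\lambda R)=\lambda^mP(R)$. By Chern's theorem \cite{Ch1}, a closed Riemannian $n$--manifold with curvature tensor $R_x$ at $x$ satisfies
\begin{equation}\label{eq:GB}
\chi(M)=\frac2{\vol(S^n)}\int_MP(R_x)\,d\!\vol(x).
\end{equation}
(For non-orientable $M$, pass to the double cover.)

Let $\Lambda=\bigoplus_p\Lambda^p$ be the complex exterior algebra on the $N=2n$ generators $\theta_1,\eta_1,\dots,\theta_n,\eta_n$. We also denote these, in the same order, by $\psi_1,\dots,\psi_N$. The Berezin integral $\int f$ of $f\in\Lambda$ is the coefficient of $\psi_1\cdots\psi_N$ in $f$. We put
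$$\omega=\sum_i\theta_i\eta_i,\qquad \widehat R=\frac12\sum_{i,j,k,l}R_{ijkl}\,\theta_i\eta_k\theta_j\eta_l .$$
These elements are central, and
\begin{equation}\label{eq:top}
\int\omega^n=n!,\qquad \widehat R_0=\omega^2,\qquad \int\widehat R^{\,m}=n!\,P(R).
\end{equation}
For an algebraic curvature tensor $W$ we define
$$Z_W(z)=\int\exp\Bigl(\omega+\frac z2\widehat W\Bigr).$$
This is a real polynomial of degree at most $m$, with $Z_W(0)=1$. Hence $Z_W(z)=\prod_{j=1}^m(1+a_jz)$ for some complex numbers $a_j$.

\begin{lem}\label{lem:gauss}
Let $g$ be a standard real Gaussian variable. Then
$$P(R_0+W)=\frac{\E\prod_{j=1}^m(g^2+a_j)}{\E\,g^n}.$$
\end{lem}

\begin{proof}
Put $R=R_0+W$. The odd moments of $g$ vanish and $\E\,g^{2k}=(2k)!/(2^kk!)$. So $\E\exp(g\omega)=\exp(\omega^2/2)$. Using \eqref{eq:top} we get
$$P(R)\,\E\,g^n=\int\exp(\widehat R/2)=\E\int\exp(g\omega+\widehat W/2).$$
In the last integral $\widehat W^k$ is accompanied by $g^{n-2k}$. That integral is therefore equal to $g^nZ_W(g^{-2})=\prod_j(g^2+a_j)$.
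\end{proof}

\section{Injective norm}\label{sec:inj}

By a tensor we mean an array $X=(X_{i_1\dots i_r})$ of complex numbers. Its injective norm is
$$\|X\|=\max\Bigl|\sum X_{i_1\dots i_r}x^1_{i_1}\cdots x^r_{i_r}\Bigr|,$$
the maximum being over complex unit vectors $x^1,\dots,x^r$. For matrices this is the operator norm. It does not change if we permute the indices, conjugate the entries, or enlarge the range of the indices and fill the new entries with zeros. In particular, antisymmetrisation does not increase it. Applying a matrix $C$ to one index multiplies it by at most $\|C\|$.

\begin{lem}\label{lem:contr}
Let $X$, $X'$ have indices in $\{1,\dots,N\}$. Let $Y$ be obtained by contracting $s\ge1$ indices of $X$ with $s$ indices of $X'$. Then $\|Y\|\le N^{s-1}\|X\|\,\|X'\|$.
\end{lem}

\begin{proof}
Substitute unit vectors for the uncontracted indices. We are left with the full contraction of two tensors of order $s$, of norms at most $\|X\|$ and $\|X'\|$. Fix the first $s-1$ indices; this can be done in $N^{s-1}$ ways. The sum over the last index is then a pairing of two vectors, of lengths at most $\|X\|$ and $\|X'\|$.
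\end{proof}

The next lemma is a form of Berger's inequality \cite{Br}.

\begin{lem}\label{lem:berger}
If all sectional curvatures of an algebraic curvature tensor $W$ lie in $[-\e,\e]$, then $\|W\|\le\frac{16}3\e$.
\end{lem}

\begin{proof}
For real vectors put $k(x,y)=W(x,y,x,y)$, so that $|k(x,y)|\le\e|x|^2|y|^2$. The symmetries of $W$ give
$$\frac14\sum_{s,t=\pm1}st\,k(x+sz,y+tw)=2W(x,y,z,w)+2W(x,w,z,y).$$
If $x,y,z,w$ are unit vectors, then $\sum_s|x+sz|^2=\sum_t|y+tw|^2=4$, and the left side has modulus at most $4\e$. Subtract the same identity with $z$ and $w$ exchanged. By the Bianchi identity the right side becomes $6W(x,y,z,w)$. Thus $|W(x,y,z,w)|\le\frac43\e$ for real unit vectors. A complex unit vector $x+ix'$ has $|x|+|x'|\le\sqrt2$, so passing to complex vectors costs a factor of at most $4$.
\end{proof}

\section{Quartic operators}\label{sec:quartic}

In this section the number $N$ of generators of $\Lambda$ is arbitrary. We declare the monomials $\psi_{i_1}\cdots\psi_{i_p}$, $i_1<\dots<i_p$, to be orthonormal. We write $\psi_i$ also for left multiplication by $\psi_i$, and $\partial_i$ for its adjoint. The operator $\partial_i$ is the odd derivation sending $\psi_j$ to $\delta_{ij}$. The $\psi_i$ anticommute, the $\partial_i$ anticommute, and
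$$\partial_i\psi_j+\psi_j\partial_i=\delta_{ij}.$$
On $\Lambda^p$ the operator $\sum_i\psi_i\partial_i$ is multiplication by $p$. Hence for $u\in\Lambda^p$
\begin{equation}\label{eq:number}
\sum_i\|\partial_iu\|^2=p\|u\|^2,\qquad \sum_i\|\psi_iu\|^2=(N-p)\|u\|^2.
\end{equation}
For a matrix $L$ and $u,v\in\Lambda^p$ it follows that
\begin{equation}\label{eq:onebody}
\Bigl|\sum_{i,j}L_{ij}\langle\psi_i\partial_ju,v\rangle\Bigr|=\Bigl|\sum_{i,j}L_{ij}\langle\partial_ju,\partial_iv\rangle\Bigr|\le p\,\|L\|\,\|u\|\,\|v\|.
\end{equation}

To a tensor $X$ of order four we associate the operators
\begin{align*}
X^{(3)}&=\sum X_{ijkl}\,\psi_i\psi_j\psi_k\partial_l,&
X^{(2)}&=\sum X_{ijkl}\,\psi_i\psi_j\partial_k\partial_l,\\
X^{(1)}&=\sum X_{ijkl}\,\psi_i\partial_j\partial_k\partial_l,&
X^{(0)}&=\sum X_{ijkl}\,\partial_i\partial_j\partial_k\partial_l.
\end{align*}
Thus $X^{(a)}$ maps $\Lambda^p$ to $\Lambda^{p+2a-4}$. All four will be estimated with the help of the cubic operators
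\begin{equation}\label{eq:B}
B_i=\sum_{j,k,l}X_{ijkl}\,\psi_j\partial_k\partial_l.
\end{equation}

\begin{lem}\label{lem:anti}
There are a tensor $Y$ with $\|Y\|\le5N\|X\|^2$ and a matrix $L$ with $\|L\|\le2N^2\|X\|^2$ such that
$$\sum_i(B_i^*B_i+B_iB_i^*)=Y^{(2)}+\sum_{j,j'}L_{jj'}\,\psi_j\partial_{j'}.$$
\end{lem}

\begin{proof}
Antisymmetrising $X$ in its last two indices does not change $B_i$, so we may assume that $X_{ijkl}=-X_{ijlk}$. Put $b_{ij}=\sum_{k,l}X_{ijkl}\partial_k\partial_l$. Then $B_i=\sum_j\psi_jb_{ij}$ and $B_i^*=\sum_{j'}b_{ij'}^*\partial_{j'}$. The operators $b_{ij}$ commute with all $\partial_k$, and their adjoints commute with all $\psi_k$. Therefore
\begin{align*}
B_i^*B_i&=\sum_jb_{ij}^*b_{ij}-\sum_{j,j'}\psi_j\,b_{ij'}^*b_{ij}\,\partial_{j'},\\
B_iB_i^*&=\sum_{j,j'}\psi_j\,b_{ij}b_{ij'}^*\,\partial_{j'}.
\end{align*}
When we add these, the terms of degree six cancel. Indeed, the anticommutation relations give
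$$b_{ij}b_{ij'}^*-b_{ij'}^*b_{ij}=2\sum_{k,l}X_{ijkl}\overline{X_{ij'kl}}-4\sum_{k,k',l}X_{ijkl}\overline{X_{ij'k'l}}\;\psi_{k'}\partial_k.$$
Summing over $i$ we obtain
\begin{align*}
\sum_i(B_i^*B_i+B_iB_i^*)
={}&\sum_{k,l,k',l'}\Bigl(\sum_{i,j}\overline{X_{ijk'l'}}\,X_{ijkl}\Bigr)\psi_{l'}\psi_{k'}\partial_k\partial_l\\
&-4\sum_{j,k,j',k'}\Bigl(\sum_{i,l}X_{ijkl}\overline{X_{ij'k'l}}\Bigr)\psi_j\psi_{k'}\partial_k\partial_{j'}\\
&+2\sum_{j,j'}\Bigl(\sum_{i,k,l}X_{ijkl}\overline{X_{ij'kl}}\Bigr)\psi_j\partial_{j'}.
\end{align*}
By Lemma \ref{lem:contr}, the three tensors in parentheses have norms at most $N\|X\|^2$, $N\|X\|^2$ and $N^2\|X\|^2$.
\end{proof}

\begin{thm}\label{thm:quartic}
For every tensor $X$ of order four and every $u\in\Lambda^p$ we have
\begin{itemize}
\item[\rm(a)] $\|X^{(2)}u\|\le6Np\,\|X\|\,\|u\|$;
\item[\rm(b)] $\sum_i\bigl(\|B_iu\|^2+\|B_i^*u\|^2\bigr)\le36N^2p\,\|X\|^2\|u\|^2$.
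\end{itemize}
\end{thm}

\begin{proof}
Fix $N$. Let $K$ be the least constant such that $\|X^{(2)}u\|\le KNp\|X\|\|u\|$ for all $X$, all $p$ and all $u\in\Lambda^p$. It is finite, because all spaces involved have finite dimension and $X^{(2)}$ vanishes on $\Lambda^0$. Lemma \ref{lem:anti}, the definition of $K$ applied to $Y$, and \eqref{eq:onebody} give
\begin{equation}\label{eq:self}
\sum_i\bigl(\|B_iu\|^2+\|B_i^*u\|^2\bigr)\le(5K+2)N^2p\,\|X\|^2\|u\|^2.
\end{equation}
On the other hand, $X^{(2)}=\sum_i\psi_iB_i$. For $u,v\in\Lambda^p$ we apply the Cauchy--Schwarz inequality, \eqref{eq:number} and \eqref{eq:self}:
$$|\langle X^{(2)}u,v\rangle|=\Bigl|\sum_i\langle B_iu,\partial_iv\rangle\Bigr|\le\sqrt{5K+2}\;Np\,\|X\|\,\|u\|\,\|v\|.$$
By minimality, $K^2\le5K+2$. Hence $K<6$, which proves (a). Now (b) follows from \eqref{eq:self}.
\end{proof}

\begin{coro}\label{cor:quartic}
For $u\in\Lambda^p$ of norm $1$ and $\|X\|\le1$ we have
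$$\|X^{(1)}u\|\le6Np,\qquad\|X^{(3)}u\|\le12Np,\qquad\|X^{(0)}u\|\le12N^{3/2}p.$$
\end{coro}

\begin{proof}
We have $X^{(1)}=\sum_lB'_l\partial_l$, where the $B'_l$ are the operators \eqref{eq:B} for a tensor obtained from $X$ by permuting indices. Let $p\ge2$, and let $v\in\Lambda^{p-2}$ be a unit vector. By \eqref{eq:number} and Theorem \ref{thm:quartic}(b),
$$|\langle X^{(1)}u,v\rangle|=\Bigl|\sum_l\langle\partial_lu,B_l'^*v\rangle\Bigr|\le6N\sqrt{p(p-2)}.$$
This proves the first estimate (for $p<2$ we have $X^{(1)}u=0$). The adjoint of $X^{(3)}$ has the form $Y^{(1)}$ with $\|Y\|=\|X\|$. So the same inequality, with $p+2$ in place of $p$, gives $\|X^{(3)}u\|\le6N\sqrt{(p+2)p}\le12Np$.

For the last estimate put $F_i=\sum_{j,k,l}X_{ijkl}\partial_j\partial_k\partial_l$. Adjoin $N$ new generators $\psi_1',\dots,\psi_N'$ to $\Lambda$. On the enlarged algebra, $\sum_i\psi_i'F_i$ has the form $Y^{(1)}$ with $\|Y\|=\|X\|$. The first estimate, with $2N$ generators, yields
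$$\sum_i\|F_iu\|^2=\Bigl\|\sum_i\psi_i'F_iu\Bigr\|^2\le(12Np)^2.$$
Since $X^{(0)}=\sum_i\partial_iF_i$, it follows from \eqref{eq:number} that
$$|\langle X^{(0)}u,v\rangle|=\Bigl|\sum_i\langle F_iu,\psi_iv\rangle\Bigr|\le12Np\sqrt N$$
for every unit vector $v\in\Lambda^{p-4}$.
\end{proof}

\section{Normal ordering}\label{sec:normal}

We return to $N=2n$. Write $\omega=\frac12\sum A_{ij}\psi_i\psi_j$, where $A$ is an antisymmetric orthogonal matrix. Let $Q$ be a totally antisymmetric complex tensor of order four, and put
$$q=\sum Q_{ijkl}\,\psi_i\psi_j\psi_k\psi_l\in\Lambda^4,\qquad\delta=N\|Q\|.$$
The Berezin integral vanishes on the image of $\partial_i$. Applying this to $e^{\omega+q}f$ we get
\begin{equation}\label{eq:parts}
\int e^{\omega+q}D_if=0\qquad\text{for all }f\in\Lambda,
\end{equation}
where
$$D_i=\partial_i+\sum_jA_{ij}\psi_j+4\sum_{j,k,l}Q_{ijkl}\,\psi_j\psi_k\psi_l.$$
We will conjugate $D_i$ so as to remove the terms linear in the derivatives. For a matrix $C$ put $Q[C]_{ij}=\sum_{k,l}Q_{ijkl}C_{kl}$.

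\begin{lem}\label{lem:HF}
If $\delta\le\frac1{48}$, then there is an invertible antisymmetric matrix $C$ with $\|C\|\le2$ and $A+12\,Q[C]=-C^{-1}$.
\end{lem}

\begin{proof}
The antisymmetric complex matrices of norm at most $2$ form a compact convex set. For $C$ in this set, Lemma \ref{lem:contr} gives $\|12\,Q[C]\|\le24\delta\le\frac12$. So $A+12\,Q[C]$ is invertible, and its inverse is antisymmetric and has norm at most $2$. Brouwer's theorem now gives a fixed point of the map $C\mapsto-(A+12\,Q[C])^{-1}$.
\end{proof}

\begin{propo}\label{prop:rel}
Suppose that $\delta\le\frac1{48}$. Then there are a non-zero linear functional $\mu$ on $\Lambda$ and tensors $X_0,\dots,X_3$ such that:
\begin{itemize}
\item[\rm(a)] $\mu(1)=\int e^{\omega+q}$;
\item[\rm(b)] $p\,\mu(f)=\sum_{a=0}^3\mu\bigl(X_a^{(a)}f\bigr)$ for every $f\in\Lambda^p$;
\item[\rm(c)] $\|X_3\|\le8\|Q\|$, $\|X_2\|\le48\|Q\|$, $\|X_1\|\le96\|Q\|$ and $\|X_0\|\le64\|Q\|$.
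\end{itemize}
\end{propo}

\begin{proof}
Take $C$ from Lemma \ref{lem:HF}, and put
$$\Delta=\frac12\sum_{i,j}C_{ij}\partial_i\partial_j,\qquad d_k=\sum_jC_{kj}\partial_j,\qquad\phi_k=\psi_k+d_k.$$
We define
$$\mu(f)=\int e^{\omega+q}\,(e^\Delta f).$$
The operator $e^\Delta$ and multiplication by $e^{\omega+q}$ are invertible, so $\mu\ne0$. Since $e^\Delta1=1$, (a) holds.

The commutator $\psi_k\Delta-\Delta\psi_k$ equals $d_k$, which commutes with $\Delta$. Hence $\psi_ke^\Delta=e^\Delta\phi_k$. Thus $D_ie^\Delta=e^\Delta D_i'$, where $D_i'$ is obtained from $D_i$ by replacing each $\psi_k$ with $\phi_k$. By \eqref{eq:parts}, $\mu\circ D_i'=0$.

In the cubic term of $D_i'$ we move each $d_j$ to the right, using $d_j\psi_k=C_{jk}-\psi_kd_j$. The product $\phi_j\phi_k\phi_l$ gives eight cubic terms, together with $C_{jk}\phi_l-C_{jl}\phi_k+C_{kl}\phi_j$. As $Q$ is antisymmetric, we get
$$\sum_{j,k,l}Q_{ijkl}\,\phi_j\phi_k\phi_l=T_i+3\sum_jQ[C]_{ij}\,\phi_j,$$
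where
$$T_i=\sum_{j,k,l}Q_{ijkl}\bigl(\psi_j\psi_k\psi_l+3\psi_j\psi_kd_l+3\psi_jd_kd_l+d_jd_kd_l\bigr).$$
By the choice of $C$,
$$D_i'=\partial_i-\sum_j(C^{-1})_{ij}\phi_j+4T_i=-\sum_j(C^{-1})_{ij}\psi_j+4T_i.$$
Multiplying by $C$, we find that $\mu(\psi_rh)=4\sum_iC_{ri}\,\mu(T_ih)$ for all $r$ and all $h\in\Lambda$. Take $h=\partial_rf$ with $f\in\Lambda^p$, and sum over $r$:
$$p\,\mu(f)=\mu\Bigl(4\sum_{r,i}C_{ri}\,T_i\,\partial_rf\Bigr).$$
The four summands of $T_i$ give operators of the form $X_3^{(3)}$, $X_2^{(2)}$, $X_1^{(1)}$, $X_0^{(0)}$. This proves (b). Up to a permutation of indices, $X_a$ is obtained from $4\binom3aQ$ by applying $C$ or its transpose to $4-a$ indices. Hence $\|X_a\|\le4\binom3a2^{4-a}\|Q\|$, which is (c).
\end{proof}

\section{Non-vanishing}\label{sec:nonvan}

We keep the notation of Section \ref{sec:normal}.

\begin{thm}\label{thm:nonvan}
If $\delta\le\frac1{2000}N^{-1/6}$, then $\int e^{\omega+q}\ne0$.
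\end{thm}

\begin{proof}
Let $\mu$ be as in Proposition \ref{prop:rel}, and let $\mu_p$ be the norm of its restriction to $\Lambda^p$. We put $\mu_p=0$ for $p<0$ and for $p>N$. Let $p\ge1$. We estimate the right side of Proposition \ref{prop:rel}(b) by means of Theorem \ref{thm:quartic}(a) and Corollary \ref{cor:quartic}, and divide by $p$. The result is
$$\mu_p\le\delta\bigl(96\,\mu_{p+2}+288\,\mu_p+576\,\mu_{p-2}+768\sqrt N\,\mu_{p-4}\bigr).$$
Put $t=N^{-1/12}$ and $\nu=\max_pt^p\mu_p$. Since $\mu\ne0$, we have $\nu>0$. For $p\ge1$,
\begin{align*}
t^p\mu_p&\le\delta\bigl(96\,t^{-2}+288+576\,t^2+768\sqrt N\,t^4\bigr)\nu\\
&\le1728\,\delta N^{1/6}\nu<\nu.
\end{align*}
So the maximum is attained at $p=0$. By Proposition \ref{prop:rel}(a), $\bigl|\int e^{\omega+q}\bigr|=\mu_0=\nu>0$.
\end{proof}

\begin{remark}
The factor $N^{-1/6}$ comes only from the extra $\sqrt N$ in the estimate for $X^{(0)}$. The weight $t$ balances this term, which lowers the degree by four, against the term that raises it by two.
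\end{remark}

\section{Sign of the Euler form}\label{sec:sign}

Put $c=5\cdot10^{-6}$.

\begin{thm}\label{thm:sign}
Let $R$ be an algebraic curvature tensor on $\mathbb R^n$, $n=2m$, with all sectional curvatures in $[1-\e,1+\e]$. If $\e\le c\,n^{-1/6}$, then $P(R)>2^{-m-2}$.
\end{thm}

\begin{proof}
Put $W=R-R_0$. By Lemma \ref{lem:berger}, $\|W\|\le\frac{16}3\e$. Let $z$ be a complex number with $|z|\le32/n$, and let
$$q=\frac z2\widehat W=\frac z4\sum W_{ijkl}\,\theta_i\eta_k\theta_j\eta_l.$$
The antisymmetric coefficient tensor $Q$ of $q$ is obtained from $\frac z4W$ by permuting indices, adding zero entries and antisymmetrising. Therefore
$$\delta=N\|Q\|\le2n\cdot\frac8n\cdot\frac{16}3\,\e\le86\,c\,n^{-1/6}<\frac{(2n)^{-1/6}}{2000}.$$
Theorem \ref{thm:nonvan} shows that $Z_W(z)\ne0$. Consequently, the numbers $a_j$ of Lemma \ref{lem:gauss} satisfy $|a_j|\le\alpha$, where $\alpha=n/32$.

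The polynomial $F(x)=\prod_{j=1}^m(x+a_j)$ is real and monic, and has no root greater than $\alpha$. For $x>\alpha$ it is thus positive, and $F(x)\ge(x-\alpha)^m$. For $0\le x\le\alpha$ we have $|F(x)|\le(2\alpha)^m$. Considering the intervals $[0,\alpha]$, $(\alpha,2\alpha)$ and $[2\alpha,\infty)$ in turn, we get
$$F(x)\ge(x/2)^m-\alpha^m-(2\alpha)^m\qquad\text{for all }x\ge0.$$
By concavity of the logarithm,
$$\log\E\,g^n=\sum_{k=1}^m\log(2k-1)\ge\frac12\int_0^n\log x\,dx=m\log\frac ne.$$
Lemma \ref{lem:gauss} now gives
\begin{align*}
P(R)=\frac{\E\,F(g^2)}{\E\,g^n}&\ge2^{-m}-\Bigl(\frac e{32}\Bigr)^m-\Bigl(\frac e{16}\Bigr)^m\\
&\ge2^{-m}\Bigl(1-\frac e{16}-\frac e8\Bigr)>2^{-m-2}.\qedhere
\end{align*}
\end{proof}

\begin{coro}\label{cor:hopf}
Let $M$ be a closed negatively curved Riemannian manifold of dimension $n=2m$. If $M$ is $\e$--pinched with $\e\le c\,n^{-1/6}$, then
$$(-1)^m\chi(M)>0.$$
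\end{coro}

\begin{proof}
At each point $x$ we have $R_x=-\lambda R$, where $\lambda>0$ and $R$ satisfies the assumption of Theorem \ref{thm:sign}. Hence $(-1)^mP(R_x)=\lambda^mP(R)>0$. The claim follows from \eqref{eq:GB}.
\end{proof}

\section{Size of the Euler form}\label{sec:size}

Suppose now only that the sectional curvatures of $R$ lie in $[-1,1]$. Estimating the terms of \eqref{eq:P} one by one bounds $|P(R)|$ by $n!$ times an exponential factor. Theorem \ref{thm:quartic} removes the factorial.

\begin{thm}\label{thm:size}
If all sectional curvatures of $R$ lie in $[-1,1]$, then $|P(R)|\le(8e)^n$.
\end{thm}

\begin{proof}
Regard $\theta_i$, $\eta_k$ and $\widehat R=-\frac12\sum R_{ijkl}\theta_i\theta_j\eta_k\eta_l$ as multiplication operators on $\Lambda$. The operator $\eta_k+\eta_k^*$ is a unitary involution. Conjugation by it exchanges $\eta_k$ with $\eta_k^*$, and changes the sign of the other generators and of their adjoints. As $n$ is even, conjugation by the product of these $n$ involutions fixes each $\theta_i$ and sends each $\eta_k$ to $-\eta_k^*$. It therefore takes $\widehat R$ to an operator $X^{(2)}$ with $\|X\|=\frac12\|R\|$. By Lemma \ref{lem:berger}, $\|X\|\le\frac83$.

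Theorem \ref{thm:quartic}(a) shows that multiplication by $\widehat R$ has norm at most $6N^2\cdot\frac83=64n^2$. Applying it $m$ times to $1\in\Lambda$ and using \eqref{eq:top}, we get $n!\,|P(R)|\le(8n)^n$. It remains to use $n!\ge(n/e)^n$.
\end{proof}

\begin{coro}\label{cor:size}
Let $M$ be a closed Riemannian manifold of even dimension $n$, with sectional curvature in $[-1,1]$. Then
$$|\chi(M)|\le2\,(8e)^n\,\frac{\vol(M)}{\vol(S^n)}.$$
\end{coro}

\begin{proof}
Combine Theorem \ref{thm:size} with \eqref{eq:GB}.
\end{proof}

The unit sphere shows that this bound is optimal up to the factor $(8e)^n$.

\end{document}
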